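\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[On identifiability of $3$-tensors over finite alphabets]
{On identifiability of $3$-tensors\\ with factors in a finite alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiantini and Ottaviani proved that a general complex tensor of type $(a,b,c)$,
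$a\le b\le c$, and rank $k\le (a+1)(b+1)/16$ has a unique decomposition.
We show that, for $a$ large and $b/a$ bounded, general factors can be replaced by
factors whose coordinates are drawn at random from sets of bounded size, in any field.
Sets with $q_0(\eps)$ elements are enough for all $k\le(1-\eps)abc/(a+b+c-2)$,
which is asymptotically the largest possible range. Sets with two elements,
such as $\{0,1\}$ or $\{\pm1\}$, are enough for $k$ up to a constant times $ab$.
The probability of failure is exponentially small, and we determine its main cause.
The results extend to any number of factors.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of main results}

Let $\FF$ be an algebraically closed field of any characteristic.
A {\it configuration} $x$ of length $k$ and type $(a,b,c)$ is a list of vectors
$u_i\in\FF^a$, $v_i\in\FF^b$, $w_i\in\FF^c$, $i=1,\dots,k$. Its {\it terms} are the
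tensors $x_i=u_i\otimes v_i\otimes w_i$. We call $x$ {\it identifiable} if, for all
nonzero scalars $\lambda_i$, the tensor
$$t=\sum_{i=1}^k\lambda_i\, u_i\otimes v_i\otimes w_i$$
has rank $k$, and every expression of $t$ as a sum of $k$ decomposable tensors is
a reordering of this one. Uniqueness over $\FF$ implies uniqueness over
any subfield over which the terms are defined. Put
$$k_{max}=\frac{abc}{a+b+c-2}.$$
For $k>k_{max}$ no configuration is identifiable, by the theorem on the dimension of fibres.

The main theorem of \cite{CO} gives uniqueness for $k\le(a+1)(b+1)/16$, when $\FF=\CC$ and
$t$ avoids an unspecified proper subvariety. Such a subvariety could
contain every tensor whose factors have small integer coordinates. We prove that
the exceptional set is in fact so thin that it misses almost all of them.

A {\it $q$-grid} in $\FF^M$ is a product $S_1\times\dots\times S_M$ of finite
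subsets of $\FF$, each with at least $q$ elements. The sets are otherwise arbitrary.
We regard configurations as points of $\FF^{k(a+b+c)}$.

\begin{Thm}\label{main}
For every $\eps>0$ and $\Lambda\ge1$ there are $q_0,a_0$, independent of the field,
with the following property. Let $a_0\le a\le b\le c$, $b\le\Lambda a$, $q\ge q_0$ and
$$k\le(1-\eps)\,\frac{abc}{a+b+c-2}.$$
Then, in every $q$-grid, the proportion of configurations which are not identifiable is
at most $2k^2q^{1-a}$.
\end{Thm}

The point is that $q_0$ does not grow with the dimensions. What one gets from
generic uniqueness and B\'ezout's theorem alone (Lemma \ref{grid} with $\kappa=1$)
requires $q$ to be exponential in $k(a+b+c)$.

At the price of a constant factor in the rank, two values for each coordinate suffice.

\begin{Thm}\label{main2}
For every $\Lambda\ge1$ there are $\theta>0$ and $a_0$ such that the conclusion of Theorem
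\ref{main} holds for all $q\ge2$, when $a_0\le a\le b\le c$, $b\le\Lambda a$ and
$k\le\theta ab$.
\end{Thm}

Call a configuration {\it degenerate} if one of its terms is zero, or if two of the $u_i$,
two of the $v_i$, or two of the $w_i$ are proportional. Such a configuration is
not identifiable, since a sum of two matrices of rank one never has a unique decomposition of
length two. If all coordinates range over one set with $q$ elements, then $u_1=u_2$
has probability $q^{-a}$. So, for $k\ge2$, the rate of decay in the two theorems cannot be improved.
All other causes of failure are much less likely.

\begin{Thm}\label{main3}
Under the hypotheses of Theorem \ref{main} or Theorem \ref{main2}, the proportion of configurations
which are neither degenerate nor identifiable is at most $512\,k^3q^{4-2a}$.
\end{Thm}

We do not know whether Theorem \ref{main} holds with $q_0=2$, or with constants
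independent of $\Lambda$. See Remark \ref{limits}.

\subsection{A few historical remarks}
Kruskal's criterion \cite{K} applies to specific tensors, and in the cubic case $a=b=c$
it reaches $k\le(3a-2)/2$. Its generalization by Lovitz and Petrov \cite{LP}, valid in every
field, and the criterion of Kothari, Moitra and Wein \cite{KMW}, which reaches
$(2-\eps)a$, also stay in the linear range.

For general complex tensors, quadratic bounds go back to Strassen \cite{S} and to \cite{CO}.
They were improved in \cite{BCO}, and a conjecturally complete list of exceptions was tested by
computer in \cite{COV}. The passage from non-defectivity to identifiability of
\cite{CM,MM}, combined with the bound of Taveira Blomenhofer and Casarotti \cite{TC},
gives generic uniqueness for $k\le k_{max}-O(a+b+c)$. So the range of Theorem \ref{main}
is known for general complex tensors. The new fact is that it persists on grids of bounded side.
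The earlier proofs apply Terracini's Lemma at a general point of the secant variety, and this is not
available at the points of a given grid.

For random real symmetric tensors, Ge and Ma \cite{GM} and Ma, Shi and Steurer \cite{MSS}
recover the terms algorithmically, up to rank about $a^{3/2}$. Randomly perturbed
factors were studied in \cite{BCMV}, and discrete perturbations in \cite{AD}. For
$n$ factors, these two papers reach ranks of order $a^{\lfloor(n-1)/2\rfloor}$, while
Theorem \ref{manythm} below reaches the order $a^{n-1}$, without giving an algorithm.
We know of no earlier uniqueness theorem in the quadratic range for $3$-tensors with factors in a
fixed alphabet.

\subsection{Outline of the proof}
A variety of codimension $\kappa$ and degree $C^\kappa$ contains few points of a $q$-grid,
as soon as $q$ is large compared with $C$. We cover most of the exceptional set by varieties
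of this kind, at many different scales $\kappa$.

Suppose $\sum x_i=\sum y_j$ on a family of configurations $x$ of small codimension.
As in \cite{AOP,CO} we split each vector space in two summands, but we do not specialize the
points. Once the coordinates in the first summands are fixed, the remaining coordinates of $y$
depend almost linearly on those of $x$. This produces a multilinear form with
very many zeros. We deduce that most of the $y_j$ agree with terms $x_i$, modulo
small subspaces of the factors. We cancel these terms in the quotient and repeat, halving their
number each time. Then we remove the subspaces, and the few terms left are handled by
the theorem of Lovitz and Petrov.

\subsection{Outline of the paper}
Section \ref{prel} collects the counting tools. Section \ref{indsec} contains the
inductive step, Proposition \ref{match}. The three theorems are proved in section \ref{pfs}.
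Section \ref{fin} gives examples and discusses the limits of the method.
All proofs are written for $n\ge3$ factors, and section \ref{many} records the general statement.

\section{Preliminaries on grids and Segre varieties}\label{prel}

Let $A_\nu=\FF^{a_\nu}$, $\nu=1,\dots,n$, with $n\ge3$, and put
$$a=\min a_\nu,\qquad d=\sum a_\nu,\qquad N=\prod a_\nu .$$
From now on we write configurations as $x=(u_{i\nu})$ and $y=(v_{j\nu})$, with terms
$x_i=\bigotimes_\nu u_{i\nu}$ and $y_j=\bigotimes_\nu v_{j\nu}$. Zero vectors are allowed.
We denote by $\lambda x$ the configuration obtained by multiplying each $u_{i1}$ by $\lambda_i$.

We count dimensions by means of generic points. Fix an algebraically closed field
$\Omega$ of infinite transcendence degree over $\FF$. All intermediate fields $K$ will
have finite transcendence degree over $\FF$. For a $K$-vector space $V$ and $z\in V\otimes_K\Omega$, put
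$$\cd_K(z)=\dim V-\trdeg_K K(z).$$
This is the codimension of the smallest variety defined over $\overline K$ which contains $z$.
It does not increase under surjective $K$-linear maps. We use constantly the rules
\begin{gather}
\cd_K(z,z')=\cd_K(z)+\cd_{K(z)}(z'),\label{chain}\\
\cd_{K(t)}(z)\le\cd_K(z)+\trdeg_KK(t).\label{base}
\end{gather}

The first lemma is an algebraic counterpart of estimates in \cite{BCMV,AD}.

\begin{Lem}\label{prod}
Let $z_i=u_{i1}\otimes\dots\otimes u_{ih}$, $i=1,\dots,s$, be decomposable tensors with coordinates in
$\Omega$, in a tensor product of dimension $P$ whose factors have dimension at least $p$.

(i) If $z_1$ lies in a subspace of dimension $j$ defined over $K$, then
$\cd_K(u_{11},\dots,u_{1h})\ge(1-j/P)p$.

(ii) If $z_1,\dots,z_s$ span a space of dimension $j$, then the list of all the $u_{i\nu}$ has
$\cd_K\ge(s-j)(1-j/P)p$.
\end{Lem}
\begin{proof}
(i) Let $g$ be the codimension in question. After deleting $g$ coordinates, the remaining
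coordinates of the $u_{1\nu}$ are algebraically independent over $K$. The entries of $z_1$
which involve only these are linearly independent over $K$, and there are at least
$P(1-g/p)$ of them. So $j\ge P(1-g/p)$.

(ii) Exactly $s-j$ of the $z_i$ lie in the span of the preceding ones. Apply (i) to each of
them and use \eqref{chain}.
\end{proof}

Next we turn codimensions into probabilities. This use of B\'ezout's inequality goes back to
Heintz and Schnorr \cite{HS}.

\begin{Lem}\label{grid}
(i) An irreducible variety $Z\subset\FF^M$ contains a proportion at most
$\deg(Z)\,q^{-\codim Z}$ of any $q$-grid.

(ii) Let $W\subset\FF^M\times\FF^D$ be defined by equations of degree at most $E\le q$, and let
$W^\circ$ be open in $W$. Assume $\cd_\FF(x)\ge\kappa$ for every $\Omega$-point $(x,z)$ of $W^\circ$.
Then the projection of $W^\circ$ to $\FF^M$ contains a proportion at most $E^D(E/q)^\kappa$
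of any $q$-grid.
\end{Lem}
\begin{proof}
(i) Use induction on $M$. If the first coordinate is constant on $Z$, it takes
the right value with probability at most $1/q$, and the slice has codimension one less in $\FF^{M-1}$.
Otherwise every nonempty slice has pure codimension $\codim Z$ in $\FF^{M-1}$
and total degree at most $\deg Z$.

(ii) The components $W_l$ of $W$ satisfy $\sum\deg(W_l)E^{-\codim W_l}\le1$.
Indeed, start from the whole space and impose the equations one at a time: by B\'ezout's
inequality the sum never increases. If $W_l$ meets $W^\circ$, its generic point lies in $W^\circ$.
So the closure of its projection has codimension $\kappa_l\ge\kappa$, and it has degree at most $\deg W_l$.
Moreover $\codim W_l\le D+\kappa_l$. By (i), the proportion is at most
$\sum\deg(W_l)q^{-\kappa_l}\le\max_l E^{D+\kappa_l}q^{-\kappa_l}\le E^D(E/q)^\kappa$,
where $l$ runs over these components.
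\end{proof}

The following is a tail form of the Schwartz--Zippel lemma with multiplicities,
and the induction is that of \cite{DKSS}.

\begin{Lem}\label{multi}
Let $G\ne0$ be a polynomial of total degree at most $T$, and of degree at most $d$ in each variable.
The points where $G$ has multiplicity at least $f$ form a proportion at most
$\exp(T/d)\,q^{-f/(2d)}$ of any $q$-grid.
\end{Lem}
\begin{proof}
By Markov's inequality it suffices to show that $q^{\mult G/(2d)}$ has average at most $\exp(T/d)$.
We use induction on the number of variables. Write $G=\sum_{j\le e}G_j(z)t^j$ with $G_e\ne0$,
so that $e\le d$ and $\deg G_e\le T-e$. Fix $z$, and pick a monomial of lowest degree in the
Taylor expansion of $G_e$ at $z$. Its coefficient in the expansion of $G$ at $z$ is a polynomial
$g(t)$ of degree $e$, and
$$\mult_{(z,t)}G\le\mult_zG_e+\mult_tg.$$
The number $\mu=\mult_tg$ is at most $d$, and its average over $t$ is at most $e/q$.
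By convexity $q^{\mu/(2d)}\le1+\sqrt q\,\mu/d$, whose average is at most $\exp(e/d)$.
Now apply the inductive hypothesis to $G_e$.
\end{proof}

The differential of the map $x\mapsto\sum x_i$ has as image the sum of the spaces
$T_i=\sum_\nu u_{i1}\otimes\dots\otimes A_\nu\otimes\dots\otimes u_{in}$. For $x_i\neq0$ these
are tangent spaces to the cone over the Segre variety, of dimension $d-n+1$.
The next lemma is the stationarity argument of \cite{N,TC}. We include it because we need it
in every characteristic.

\begin{Lem}\label{nondef}
If $(k+d)d<N$, the tangent spaces at $k$ general points of the Segre variety form a direct sum.
\end{Lem}
\begin{proof}
Take independent generic points $x_0,x_1,\dots$ and put $Z_m=T_0\cap(T_1+\dots+T_m)$.
We must show $Z_{k-1}=0$. Otherwise $Z_m=Z_{m+1}\ne0$ for some $m\le k+d$.
By symmetry, $Z_m$ is then unchanged when one of $x_1,\dots,x_m$ is replaced by a new
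generic point. Replacing all of them in turn, we find that
$Z'=T_0\cap(T'_1+\dots+T'_m)$ is nonzero and lies in $S=T_1+\dots+T_m$, whenever
$(x_0,x'_1,\dots,x'_m)$ is generic over $\FF(x_1,\dots,x_m)$. This property of the tuple is preserved by
every $g\in\prod GL(A_\nu)$, so $gZ'\subset S$. These $g$ span all endomorphisms
of the tensor space. Hence $S$ is the whole space, which contradicts $md<N$.
\end{proof}

Finally, we recall the splitting theorem of \cite{LP}.

\begin{Thm}[Lovitz--Petrov]\label{split}
Let $z_1,\dots,z_m$, $m\ge2$, be nonzero decomposable tensors over any field, and let $d_\nu$ be the
dimension of the span of their $\nu$-th factors. If
$\dim\langle z_1,\dots,z_m\rangle\le\sum(d_\nu-1)$, the family can be divided into two nonempty parts whose
spans meet only in $0$.
\end{Thm}

In particular, if $\sum z_i=0$ and no proper nonempty subsum vanishes, then
\begin{equation}\label{circuit}
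m\ge2+\sum_\nu(d_\nu-1).
\end{equation}

\section{The inductive statement}\label{indsec}

Fix an integer $p\ge2$. Let $\Delta:U_1\times\dots\times U_h\to Z$, $h\ge2$, be a multilinear map over an
algebraically closed field $K$. Consider the lists of $p$ vectors in each $U_\nu$ such that
$\Delta$ vanishes on all the $p^h$ choices of one vector from each list. They form a
closed cone in $U_1^p\times\dots\times U_h^p$, whose codimension we denote by $\cod(\Delta)$.
This is a variant of the geometric rank of \cite{KMZ}, and it has similar formal properties.
We call $\Delta$ {\it decomposable} if $\Delta=\alpha_1\cdots\alpha_h\,z$ with $\alpha_\nu\in U_\nu^\vee$, $z\in Z$.

\begin{Lem}\label{cod}
(i) Restriction to subspaces of the $U_\nu$ does not increase $\cod$.

(ii) Adding a decomposable map increases $\cod$ by at most $p$.

(iii) Let $\Delta=\sum_i\alpha_{i1}\cdots\alpha_{ih}\,z_i$, where for each $\nu$ the forms
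$\alpha_{i\nu}$ are linearly independent. If some $m$ of the $z_i$ can be partitioned into at most
$p^{h-1}/2$ linearly independent families, then $\cod(\Delta)\ge pm/4$.
\end{Lem}
\begin{proof}
Every component of the cone passes through the origin, so a linear equation lowers its dimension by at most one.
This gives (i). For (ii), require that $\alpha_1$ vanish on the $p$ vectors chosen in $U_1$.

For (iii), by (i) we may assume that there are just $m$ indices, and that the $\alpha_{i\nu}$ are coordinates
on $U_\nu$. An $\Omega$-point of the cone is then a list of vectors $u_{i\nu}\in\Omega^p$ with
$$\sum_{i=1}^m u_{i1}\otimes t_i\otimes z_i=0,\qquad t_i=u_{i2}\otimes\dots\otimes u_{ih}.$$
We must show that it has $\cd_K\ge pm/4$. Let $S$ be the span of the $t_i\otimes z_i$. The displayed equation
imposes $p\dim S$ independent linear conditions on the $u_{i1}$, so we may assume $\dim S<m/4$.

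Put $P=p^{h-1}$ and $S_i=\{t: t\otimes z_i\in S\}$. The sum of the $\dim S_i$ over an independent family is at most
$\dim S$. Hence $\sum_i\dim S_i<mP/8$, and fewer than $m/4$ indices have $\dim S_i>P/2$.
On the other hand, more than $3m/4$ of the $t_i\otimes z_i$ lie in the span of the preceding ones.
So, for at least $m/2$ indices, $t_i$ lies in a subspace of dimension at most $P/2$, defined over
$K(t_1,\dots,t_{i-1})$. By Lemma \ref{prod}(i), each of them contributes at least $p/2$ to the codimension.
\end{proof}

\begin{Def}
Two configurations of length $s$ are {\it $(t,r)$-close} if there are subspaces $B_\nu\subset A_\nu$ of dimension at most $r$
such that, after reordering, $x_i$ and $y_i$ have the same image in $\bigotimes_\nu A_\nu/B_\nu$ for all but at most
$t$ indices.
\end{Def}

Since Grassmannians are complete, this is a closed condition on $(x,y)$, defined over $\FF$.

In the next statement the coordinates of each factor are divided into {\it inner} and {\it outer} ones.
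A prime denotes the projection of a vector to its inner coordinates.

\begin{Prop}[Inductive step]\label{match}
There is a constant $C$, depending only on $n$, with the following property. Let $x,y$ be configurations of
length $s$, with coordinates in $\Omega$, such that $\sum x_i=\sum y_j$. Suppose that each factor has
at least $p$ outer coordinates. Let $K$ be an algebraically closed field containing the inner coordinates of $x$ and $y$.
Assume that:
\begin{enumerate}
\item for each $\nu$, the $s$ tensors $\bigotimes_{\mu\ne\nu}u'_{i\mu}$ span a space of dimension at least $s-e$;
\item the list of outer coordinates of $x$ has $\cd_K\le\kappa$;
\item $\kappa+ed\le pm$, where $1\le m\le p^{n-1}/C$.
\end{enumerate}
Then $x$ and $y$ are $(Cm,\,Cm/p^{n-2})$-close.
\end{Prop}
\begin{proof}
Implied constants depend only on $n$, and $C$ is chosen large compared with them. We say {\it almost all}
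for all but $O(m)$, and we call a subspace {\it large} if it has codimension $O(m)$.

\smallskip
{\it Step 1: a multilinear form with many zeros.}
Let $U_\nu\subset K^s\times K^s$ be the space of pairs $(\alpha,\beta)$ such that
$$\sum_i\alpha_i\bigotimes_{\mu\ne\nu}u'_{i\mu}=\sum_j\beta_j\bigotimes_{\mu\ne\nu}v'_{j\mu}.$$
Write $\alpha_{i\nu},\beta_{j\nu}$ for the $2s$ coordinates, seen as linear forms on $U_\nu$.
Each coordinate function $\ell$ of the $\nu$-th factor gives a {\it row}
$\big((\ell(u_{i\nu}))_i,(\ell(v_{j\nu}))_j\big)$, which lies in $U_\nu\otimes\Omega$ because $\sum x_i=\sum y_j$.

If the $\alpha_{i\nu}$ have rank $s-t$, then the outer rows of $x$ in this factor lie in a $K$-subspace
of codimension $t$. So $pt\le\kappa$ and $t\le m$. By (1), the common kernel of the $\beta_{j\nu}$ has dimension at most
$e\le m$. Therefore $\dim U_\nu\le s+e$, and the $\beta_{j\nu}$ have rank at least $s-2m$.
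It follows that, on any large subspace of $U_\nu$, each of the two families becomes linearly independent after
discarding $O(m)$ indices.

Regard the list of all outer rows as a point in a product of copies of the $U_\nu$. By (2) and the bound on $\dim U_\nu$,
\begin{equation}\label{rows}
\cd_K(\text{outer rows})\le\kappa+ed\le pm .
\end{equation}
The form
$$\Delta=\sum_i\prod_\nu\alpha_{i\nu}-\sum_j\prod_\nu\beta_{j\nu}$$
vanishes on any choice of one row from each factor, since its value there is an entry of $\sum x_i-\sum y_j$.
Hence $\cod(\Delta)\le pm$. Lemma \ref{cod} now has the following consequence.

\smallskip
$(*)$ {\it Suppose that a restriction of $\Delta$ is the sum of $O(m)$ decomposable forms and of $g$ further nonzero decomposable forms,
the latter having linearly independent factors in each of the $n$ positions. Then $g=O(m)$.}
\smallskip

Indeed the lemma gives $\min(g,\lfloor p^{n-1}/2\rfloor)=O(m)$, and $m\le p^{n-1}/C$.

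\smallskip
{\it Step 2: matching the linear forms.}
Choose a set $I$ of almost all indices such that the $\alpha_{i\nu}$, $i\in I$, are independent for each $\nu$.
Choose large subspaces $W_\nu\subset U_\nu$ on which they are coordinates. Then choose a set $J$ of almost all indices
such that the $\beta_{j\nu}$, $j\in J$, are independent on each $W_\nu$. Let $\Delta_0$ be the form on $\prod W_\nu$ obtained from
$\Delta$ by keeping only the summands indexed by $I$ and $J$.

Fix $\mu\ge2$. On $W_1$ and $W_\mu$ write
$$\beta_{j1}=\sum_{i\in I}Q_{ji}\alpha_{i1},\qquad\beta_{j\mu}=\sum_{i\in I}R_{ji}\alpha_{i\mu}.$$
Take $J_0\subset J$ and {\it disjoint} $I_1,I_2\subset I$, all of the same size $g\ge0$, such that the submatrices
$Q_{J_0,I_1}$ and $R_{J_0,I_2}$ are invertible, with $g$ as large as possible.
Restrict the first factor to the vectors supported on $I_1$, and the $\mu$-th factor to those supported on $I_2$.
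This kills the first sum in $\Delta_0$. In the other factors, of which there is at least one, impose $\beta_{j\nu}=0$ for
$j\in J\setminus J_0$. What remains is $-\sum_{j\in J_0}\prod_\nu\beta_{j\nu}$, with independent forms in each position.
By $(*)$, $g=O(m)$.

Consider the large subspaces
\begin{align*}
V_{1,\mu}&=\{\beta_{j1}=0\ (j\in J_0),\ \alpha_{i1}=0\ (i\in I_2)\}\subset W_1,\\
V_\mu&=\{\beta_{j\mu}=0\ (j\in J_0),\ \alpha_{i\mu}=0\ (i\in I_1)\}\subset W_\mu .
\end{align*}
On both, the forms $\alpha$ with index in $I\setminus(I_1\cup I_2)$ are coordinates. Let $j\in J\setminus J_0$.
The coefficient of $\alpha_{i1}$ in $\beta_{j1}|_{V_{1,\mu}}$ is a Schur complement, which is nonzero exactly when
$Q_{J_0\cup\{j\},I_1\cup\{i\}}$ is invertible. The same holds for $R$ and $V_\mu$.
By the maximality of $g$, if $\alpha_{i1}$ occurs in $\beta_{j1}$ and $\alpha_{i'\mu}$ occurs in $\beta_{j\mu}$,
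then $i=i'$. For almost all $j$ both restricted forms are nonzero. They are then multiples of the two coordinates with
a common index $\pi_\mu(j)$.

Put $V_1=\bigcap_{\mu\ge2}V_{1,\mu}$. After discarding $O(m)$ indices $j$, the $\beta_{j1}$ are independent on $V_1$, so every
$\pi_\mu$ is injective. After discarding $O(m)$ more, all the $\pi_\mu(j)$ lie in a set of indices for which the $\alpha_{i1}$ are
independent on $V_1$. Then $\pi_\mu(j)$ does not depend on $\mu$.

After reordering $y$, we have a set $M$ of almost all indices, and nonzero $c_{i\nu}\in K$, such that
$$\beta_{i\nu}=c_{i\nu}\alpha_{i\nu}\quad\text{on }V_\nu\qquad(i\in M).$$
We may assume that the $\alpha_{i\nu}$, $i\in M$, are independent on each $V_\nu$. On $\prod V_\nu$, up to $O(m)$ decomposable
forms, $\Delta$ equals $\sum_{i\in M}(1-\prod_\nu c_{i\nu})\prod_\nu\alpha_{i\nu}$. By $(*)$ we may also assume
$\prod_\nu c_{i\nu}=1$ for all $i\in M$.

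\smallskip
{\it Step 3: matching the vectors.}
Let $K'$ be the algebraic closure of the field generated over $K$ by the coordinates of all the $u_{in},v_{jn}$.
Consider the vector-valued map on $U_1\times\dots\times U_{n-1}$, defined over $K'$,
$$\Delta_n=\sum_i\Big(\prod_{\nu<n}\alpha_{i\nu}\Big)u_{in}-\sum_j\Big(\prod_{\nu<n}\beta_{j\nu}\Big)v_{jn}.$$
It vanishes on the rows of the first $n-1$ factors. By \eqref{rows} and \eqref{chain}, $\cod(\Delta_n)\le pm$.
On the $V_\nu$, up to $O(m)$ decomposable maps, it equals
$$\sum_{i\in M}\Big(\prod_{\nu<n}\alpha_{i\nu}\Big)z_i,\qquad z_i=u_{in}-c_{in}^{-1}v_{in}.$$
Take a maximal independent family among the $z_i$, then a maximal independent family among those left, and so on,
$\lfloor p^{n-2}/2\rfloor$ times in all. By Lemma \ref{cod}, these families together have $O(m)$ elements.
Their sizes do not increase, so the last one has $O(m/p^{n-2})$ elements. Its span $B_n$ contains
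all the $z_i$ which have not been selected.

The same argument applies to each factor. So, for almost all $i$, we have
$u_{i\nu}\equiv c_{i\nu}^{-1}v_{i\nu}$ modulo $B_\nu$ for every $\nu$. Since $\prod_\nu c_{i\nu}=1$, the terms
$x_i$ and $y_i$ have the same image in the quotient.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{main2} and \ref{main3}}\label{pfs}

Fix $n$, $\Lambda$ and $0<\eps\le1/2$. Up to and including Theorem \ref{premain} we assume
$$a\le a_\nu\le\Lambda a\quad\text{for all }\nu.$$
In the next three lemmas $k=\lfloor(1-\eps)N/d\rfloor$, which has order $a^{n-1}$.

We say that a property of $x$ holds {\it typically} if there are $\gamma>0$, $q_0$, $a_0$ such that, for $a\ge a_0$ and
$q\ge q_0$, it fails on a proportion at most $q^{-\gamma a^2}$ of every $q$-grid. These constants may depend on
$n,\Lambda,\eps$ and on the other constants in the statement, but on nothing else.
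Finitely many typical properties typically hold together. The coefficients $\lambda_i$ are always nonzero,
and a bar denotes the image in a quotient.

We need a starting point for the induction.

\begin{Lem}\label{start}
Let $\sigma>0$. Typically, whenever $\sum_{i\le k}\lambda_ix_i=\sum_{j\le k}y_j$, the configurations $\lambda x$ and $y$
are $(\sigma a^{n-1},\sigma a)$-close.
\end{Lem}
\begin{proof}
Take $p=\lfloor\eps a/(2n)\rfloor$ outer coordinates in each factor. The inner dimensions $a'_\nu\ge a/2$ have
sum $d'\le d$ and product $N'\ge(1-\eps/2)N$. Thus $k\le(1-\eps/2)N'/a'_\nu$ for every $\nu$, and
$(k+d')d'<N'$ for large $a$.

Let $\eta>0$ be a small constant. By Lemma \ref{nondef}, the Jacobian matrix of the map $x'\mapsto\sum x'_i$
on the inner coordinates has a nonzero minor of size $k(d'-n+1)$. This minor has total degree at most $nkd$. It has
degree at most $d$ in each variable, since a variable occurs only in the columns of its own term.
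Where the rank of the matrix drops by $f$, the minor has multiplicity at least $f$. By Lemma \ref{multi},
outside a proportion $\exp(nk)q^{-\eta k/2}$ of the grid,
\begin{equation}\label{kernel}
\text{the Jacobian at $x'$ has kernel of dimension at most }(n-1)k+\eta kd .
\end{equation}
So \eqref{kernel} holds typically.

Let $W$ be the set of $(x;\lambda,y)$ with $\sum\lambda_ix_i=\sum y_j$. Let $W^\circ$ be the open subset
where all $\lambda_i\ne0$, \eqref{kernel} holds, and $\lambda x,y$ are not $(\sigma a^{n-1},\sigma a)$-close.
We claim that $\cd_\FF(x)\ge\eta kd$ at every $\Omega$-point of $W^\circ$.

Suppose not, and let $K$ be the algebraic closure of $\FF(\lambda,x',y')$. The point $x'$ lies on a fibre of
$x'\mapsto\sum\lambda_ix'_i$ which is defined over $\FF(\lambda,y')$. The coefficients do not affect the rank of the Jacobian,
so \eqref{kernel} bounds the dimension of this fibre at $x'$. Hence
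$$\trdeg_\FF K\le k+kd'+(n-1)k+\eta kd .$$
Since $\trdeg_\FF\FF(x)>kd-\eta kd$, the $k(d-d')$ outer coordinates of $\lambda x$ have
$\cd_K\le\kappa:=2\eta kd+nk$. By Lemma \ref{prod}(ii), hypothesis (1) of Proposition \ref{match} holds with
$e=4\eta kd/(\eps a)$. Thus hypothesis (3) holds with $m=O(\eta a^{n-1}+a^{n-2})$, where the implied constant does not depend
on $\eta$. For $\eta$ small and $a$ large, the Proposition shows that $\lambda x$ and $y$ are
$(\sigma a^{n-1},\sigma a)$-close. This proves the claim.

By Lemma \ref{grid}, with $E=n+1$, the projection of $W^\circ$ contains a proportion at most $E^{k+kd}(E/q)^{\eta kd}$
of the grid. This is at most $q^{-\eta kd/2}$ once $q$ exceeds a constant.
\end{proof}

When few terms are left, the inner coordinates can be taken so few that no bound on the fibres is needed.

\begin{Lem}\label{half}
There is $\zeta>0$, depending only on $n$ and $\Lambda$, such that for every $0<\delta\le1$ the following holds typically.
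Let $S$ be a set of $s$ indices, with $\delta a\le s\le\zeta^na^{n-1}$, and let $B_\nu\subset A_\nu$ have dimension at most
$\zeta^3\delta a$. If $\sum_{i\in S}\lambda_i\bar x_i$ is the sum of the terms of a configuration $y$ of length $s$ in
$\bigotimes A_\nu/B_\nu$, then $(\lambda_i\bar x_i)_{i\in S}$ and $y$ are $(s/2,\,s/a^{n-2})$-close.
\end{Lem}
\begin{proof}
Take $\zeta\le1/(4n\Lambda)$. Fix $S$, and standard affine charts on the Grassmannians of the $B_\nu$. There are at most $k^s2^d$ choices.
In a chart the quotient maps are matrices with an identity block, and their other entries are at most
$\zeta^3\delta ad\le\zeta^2sa$ parameters. The equality in the statement is a system of equations of degree at most
$E=2n+1$ in $x$ and in $D=O(sa)$ further unknowns: the chart parameters, $\lambda$ and $y$.
Let $W^\circ$ be the open set of solutions where all $\lambda_i\ne0$ and the conclusion fails. We claim that
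$\cd_\FF(x)\ge\zeta^2sa$ on $W^\circ$.

Suppose not. By \eqref{base}, over the field generated by $\lambda$ and the chart parameters, the configuration
$(\lambda_i\bar x_i)_{i\in S}$ has $\cd\le3\zeta^2sa$, for large $a$. Take $a'=\lceil\zeta a\rceil$ inner coordinates
in each quotient. This leaves at least $p=\lceil a/2\rceil$ outer ones. Since $s\le(a')^{n-1}/2$, Lemma \ref{prod}(ii) gives
hypothesis (1) of Proposition \ref{match} with $e=6\zeta s$. Adjoin to the field the inner coordinates of the two configurations,
and take the algebraic closure. As $y$ has only $na's$ inner coordinates, \eqref{chain} and \eqref{base} give
hypothesis (2) with $\kappa=3\zeta^2sa+na's$.

Thus $\kappa+ed=O(\zeta sa)$, with a constant depending only on $n,\Lambda$. For $\zeta$ small, hypothesis (3) holds with
$m=s/(2^nC)$. The Proposition then gives the conclusion of the lemma, and the claim follows.

By Lemma \ref{grid}, the failures for a given $s$ form a proportion at most
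$k^s2^dE^D(E/q)^{\zeta^2sa}$. This is at most $q^{-\zeta^2sa/2}$ for $q$ and $a$ large. Sum over $s\ge\delta a$.
\end{proof}

The last lemma will allow us to remove the subspaces.

\begin{Lem}\label{rel}
For every $0<\tau\le1$ there is $\delta>0$ such that the following holds typically. For all $B_\mu\subset A_\mu$ of dimension at most
$\delta a$, and every $\nu$, there is a set of at most $\tau a$ indices which supports all the linear relations among the $k$ tensors
$\bigotimes_{\mu\ne\nu}\bar u_{i\mu}$.
\end{Lem}
\begin{proof}
Say $\nu=n$. Since $\FF$ is infinite, some relation has as support the union of all the supports. So it suffices to exclude one relation
with a support $S$ of size $t>\tau a$. Fix $S$ and charts as in the previous proof. The unknowns are $t$ nonzero coefficients and at most
$\delta ad$ chart parameters.

Let $\bar a_\mu$ be the dimensions of the quotients, and put $P=\bar a_2\cdots\bar a_{n-1}$. For $\delta$ small we have
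$\bar a_\mu\ge a/2$ and $t\le k\le(1-\eps/2)\bar a_1P$. Consider an $\Omega$-solution, and let $j$ be the dimension of the span of the tensors
$\bar u_{i2}\otimes\dots\otimes\bar u_{i,n-1}$, $i\in S$. The relation imposes $j\bar a_1$ independent linear conditions on the $\bar u_{i1}$.
By Lemma \ref{prod}(ii), \eqref{chain} and \eqref{base},
$$\cd_\FF(x)+\delta ad\ \ge\ j\bar a_1+(t-j)\Big(1-\frac jP\Big)\frac a2-t .$$
If $j\ge(1-\eps/4)P$, the right-hand side is at least $\eps\bar a_1P/4$. Otherwise it is at least
$\eps ta/8-t$. In both cases, for large $a$, it is at least $2\gamma_0H$, where $H=\min(ta,a^{n-1})$ and $\gamma_0>0$ depends only on $n,\eps$.
As $H\ge\tau a^2$, for $\delta$ small we get $\cd_\FF(x)\ge\gamma_0H$.

There are $O(H)$ unknowns, and $2^d\min(k^t,2^k)=\exp(O(H))$ choices of $S$ and of the charts. By Lemma \ref{grid}, the failures for a given $t$
form a proportion at most $q^{-\gamma_0H/2}$, for $q$ large. Sum over $\tau a<t\le k$.
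\end{proof}

Call $x$ {\it $t$-rigid} if every equality $\sum_{i\le k}\lambda_ix_i=\sum_{j\le k}y_j$ implies, after reordering,
that $\lambda_ix_i=y_i$ for all but at most $t$ indices.

\begin{Thm}\label{premain}
For $k\le(1-\eps)N/d$, a configuration is typically $(a/4)$-rigid.
\end{Thm}
\begin{proof}
If $x$ is not $(a/4)$-rigid, neither is any longer configuration containing it: add the new terms to both sides.
So we may assume $k=\lfloor(1-\eps)N/d\rfloor$.

Let $\delta_1\le1/4$ be given by Lemma \ref{rel} for $\tau=1/(8n)$, and let $\delta\le\delta_1/10$ be given by the same lemma for
$\tau=\delta_1/10$. Put $\sigma=\min(\zeta^n,\ze^3\delta/3)$. Assume that $x$ has the properties in these two instances of
Lemma \ref{rel}, and those in Lemmas \ref{start} and \ref{half}. Let $\sum\lambda_ix_i=\sum y_j$, and absorb $\lambda_i$ into $u_{i1}$.

By Lemma \ref{start}, $x$ and $y$ are $(\sigma a^{n-1},\sigma a)$-close. Pass to the quotient and cancel the matched terms.
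If $s\ge\delta a$ terms remain on each side, apply Lemma \ref{half}, pass to the further quotient, and repeat. At each stage $s$ is at least halved, and the
dimensions of the subspaces grow by at most $s/a^{n-2}$. So they never exceed $3\sigma a\le\zeta^3\delta a$, and the lemma remains applicable.
We conclude that $x$ and $y$ are $(\delta a,\delta a)$-close.

If $\bar x_i=0$, then $i$ is the support of a one-term relation in Lemma \ref{rel}, for $\nu=1$ or for $\nu=2$. Hence the set $M$ of indices with
$\bar x_i=\bar y_i\ne0$ omits at most $3\delta_1a/10$ indices. For $i\in M$, rescale the factors of $y_i$, without changing $y_i$, so that
$\bar v_{i\nu}=\bar u_{i\nu}$ for all $\nu$. Now enlarge each $B_\nu$ by the vectors $u_{i\nu},v_{i\nu}$ with $i\notin M$.
Its dimension remains at most $\delta_1a$. Taking the new quotients in all factors except the $\nu$-th, we obtain
$$\sum_{i\in M}(u_{i\nu}-v_{i\nu})\otimes\bigotimes_{\mu\ne\nu}\bar u_{i\mu}=0 .$$
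By the choice of $\delta_1$, we have $u_{i\nu}=v_{i\nu}$ for all but $a/(8n)$ indices of $M$. So $x_i=y_i$ with at most
$a/8+3\delta_1a/10\le a/4$ exceptions.
\end{proof}

Small alphabets, and a long last factor, are both handled by merging coordinates.

\begin{Cor}\label{merge}
Let $a=a_1\le\dots\le a_n$, and assume only $a_{n-1}\le\Lambda a$. There are positive constants $q_0,\theta,\gamma,a_0$, with $\theta$ depending only on
$n,\Lambda$, such that the following holds for $a\ge a_0$. Suppose that either
\begin{enumerate}
\item[(A)] $q\ge q_0$ and $k\le(1-\eps)N/(d-n+1)$, or
\item[(B)] $q\ge2$ and $k\le\theta a_1\cdots a_{n-1}$.
\end{enumerate}
Then all but a proportion $q^{-\gamma a^2}$ of any $q$-grid consists of $(a/4)$-rigid configurations.
\end{Cor}
\begin{proof}
Partition the coordinates of each $A_\nu$ into $a^*_\nu$ blocks of size at least $L\ge1$. Take one indeterminate $t_\ell$ for each coordinate
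$\ell$ of each factor, and let $\FF^*$ be the algebraic closure of the field they generate over $\FF$. Send a vector $u\in A_\nu$ to the vector whose entries are the sums
$\sum t_\ell\,\ell(u)$ over the blocks. This maps a $q$-grid bijectively onto a $q^L$-grid over $\FF^*$. The induced map on tensors with entries in $\FF$ is injective,
because distinct monomials in the $t_\ell$ are linearly independent over $\FF$. So $x$ is $t$-rigid whenever its image is. It remains to choose the $a^*_\nu$ so that
Theorem \ref{premain} applies over $\FF^*$. Put $N_0=a_1\cdots a_{n-1}$.

In case (A) take $L=1$, $a^*_\nu=a_\nu$ for $\nu<n$, and $a^*_n=\min(a_n,\lceil2n\Lambda a/\eps\rceil)$.
If $a^*_n<a_n$, then $N^*/d^*\ge(1-\eps/2)N_0$, while $k\le(1-\eps)N_0$.
So in all cases $k\le(1-\eps/2)N^*/d^*$, for large $a$.

In case (B) choose $L$ so that $2^L$ is at least the constant $q_0$ of Theorem \ref{premain} for the data $(n,2\Lambda,1/2)$.
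Take $a^*_\nu=\lfloor a_\nu/L\rfloor$ for $\nu<n$, and $a^*_n=a^*_{n-1}$. Then $N^*/d^*\ge N_0/(n(2L)^{n-1})$, so
$\theta=1/(2n(2L)^{n-1})$ works.
\end{proof}

For $n$ factors, call $x$ {\it degenerate} if a term is zero, or if two terms have proportional factors in at least $n-2$ positions.

\begin{Prop}\label{last}
Under the hypotheses of Corollary \ref{merge}, and for $a_0$ large enough, the proportion of configurations which are neither degenerate nor identifiable is at most
$8^nk^3q^{-2(n-2)(a-2)}$.
\end{Prop}
\begin{proof}
Let $x$ be $(a/4)$-rigid, not degenerate and not identifiable. Then there is an equality $\sum\lambda_ix_i=\sum y_j$, possibly with some $y_j=0$, which is not a reordering.
Cancel as many pairs of equal terms as possible, and discard the zero $y_j$. Between $1$ and $a/4$ terms $\lambda_ix_i$ remain, and at most as many $y_j$.
Partition the remaining $\lambda_ix_i$ and $-y_j$ into minimal nonempty families with sum zero. One of these contains $t$ terms of $x$ and at most $t$ terms of $y$.
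Here $t\ge2$, since no further cancellation is possible.

Let $d_\nu$ be the dimension of the span of the $\nu$-th factors of these $t$ terms of $x$. By \eqref{circuit}, $2t\ge2+\sum(d_\nu-1)$, that is,
$$\sum_\nu(t-d_\nu)\ge(n-2)(t-1).$$
For $t=2$ this says that $x$ is degenerate. So $3\le t\le a/4$, and at least $(n-2)(t-1)$ of the $nt$ vectors lie in the span of the preceding ones in the same factor.
By Lemma \ref{grid}(i), each such event has conditional probability at most $q^{-(a-t+1)}$. Thus the contribution of a given $t$ is at most
$$\binom kt2^{nt}q^{-(n-2)(t-1)(a-t+1)} .$$
For $t=3$ this is at most one sixth of the stated bound. For $4\le t\le a/4$ we have $(t-1)(a-t+1)\ge2a+ta/16$. Since $k\le(\Lambda a)^{n-1}$,
these contributions add up to at most $q^{-2(n-2)a}$, for large $a$. By Corollary \ref{merge}, the same bound holds for the configurations which are not $(a/4)$-rigid.
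\end{proof}

\noindent{\it Proof of Theorems \ref{main}, \ref{main2} and \ref{main3}.}
We may assume $\eps\le1/2$. Theorem \ref{main3} is the case $n=3$ of Proposition \ref{last}. The proportion of degenerate configurations is at most
$$3kq^{-a}+3\binom k2q^{1-a}\le\frac32k^2q^{1-a}.$$
For large $a$ we have $512k^3q^{4-2a}\le\frac12k^2q^{1-a}$, and the other two theorems follow.
\hfill\qed

\section{Some examples}\label{fin}

\begin{Ex}
Choose $k\le\theta a^2$ boxes $I_i\times J_i\times L_i\subset\{1,\dots,a\}^3$, whose sides are independent uniform random subsets. Record for each cell the number of boxes
which contain it. By Theorem \ref{main2} for the alphabet $\{0,1\}\subset\CC$, for large $a$ this table determines the boxes with probability at least $1-4k^22^{-a}$.
It does so even among all complex decompositions of length at most $k$.

The alphabets may also vary with the coordinate. So one may start from an arbitrary complex configuration of length $k\le\theta a^2$ and add independent random signs to its coordinates.
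The result is identifiable with the same probability.
\end{Ex}

\begin{Ex}
Let the factors be uniform random vectors over the finite field $\FF_q$, with $a=b=c$ large. For $q\ge q_0(\eps)$ and $2\le k\le(1-\eps)a^2/3$, the probability
that identifiability over $\overline{\FF}_q$ fails lies between $q^{1-a}$ and $2k^2q^{1-a}$. The lower bound comes from the event that $u_1,u_2$ are dependent.
For $2\le k\le\theta a^2$ this holds for every finite field, including $\FF_2$.
\end{Ex}

\begin{Rmk}
In the range of Theorem \ref{main}, the general configuration is identifiable in every characteristic. Indeed the identifiable configurations form a constructible set.
If it were not dense, by Lemma \ref{grid}(i) it would contain a proportion $O(1/q)$ of a $q$-grid as $q\to\infty$.
\end{Rmk}

\begin{Rmk}\label{limits}
It is natural to expect that two-element alphabets suffice up to $(1-\eps)k_{max}$. Our proof does not give this: in Lemma \ref{start} the gain $q^{-\eta kd}$ has to
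compensate a B\'ezout factor $E^{kd}$, and merging coordinates costs a constant factor in $k$.

For alphabets of fixed size, some bound on $b$ in terms of $a$ is necessary, since two of the $u_i$ may be forced to coincide once $k>q^a$.
This obstruction is exponential, whereas we assume $b\le\Lambda a$. The formats in between remain open, and for them, as for small $a$, our results do not replace
the generic statements of \cite{CO,BCO}.
\end{Rmk}

\section{Products with many factors}\label{many}

For $n$ factors, the bound for generic uniqueness in \cite{CO} is
$k\le4^{1-n}\prod_{\nu<n}(a_\nu+1)$. Its counterpart on grids is the following.

\begin{Thm}\label{manythm}
For $n\ge3$, $\eps>0$ and $\Lambda\ge1$ there are $q_0,a_0$ and $\theta=\theta(n,\Lambda)>0$, independent of the field, with the following property.
Let $a_0\le a=a_1\le\dots\le a_n$ and $a_{n-1}\le\Lambda a$. Suppose that either
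$$q\ge q_0\quad\text{and}\quad k\le(1-\eps)\,\frac{a_1\cdots a_n}{a_1+\dots+a_n-n+1},$$
or $q\ge2$ and $k\le\theta a_1\cdots a_{n-1}$. Then, in every $q$-grid, the proportion of configurations which are not identifiable is at most
$$nk\,q^{-a}+\binom n2\binom k2q^{-(n-2)(a-1)}+8^nk^3q^{-2(n-2)(a-2)} .$$
\end{Thm}
\begin{proof}
By Lemma \ref{grid}(i), the first two summands bound the proportion of degenerate configurations. The third comes from Proposition \ref{last}.
\end{proof}

\begin{thebibliography}{BCMV}

\bibitem[AOP]{AOP} H.~Abo, G.~Ottaviani and C.~Peterson.
\newblock Induction for secant varieties of Segre varieties.
\newblock {\em Trans. Amer. Math. Soc.}, 361 (2009) 767--792.

\bibitem[AD]{AD} N.~Anari, C.~Daskalakis, W.~Maass, C.~Papadimitriou, A.~Saberi and S.~Vempala.
\newblock Smoothed analysis of discrete tensor decomposition and assemblies of neurons.
\newblock arXiv:1810.11896.

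\bibitem[BCMV]{BCMV} A.~Bhaskara, M.~Charikar, A.~Moitra and A.~Vijayaraghavan.
\newblock Smoothed analysis of tensor decompositions.
\newblock arXiv:1311.3651.

\bibitem[BCO]{BCO} C.~Bocci, L.~Chiantini and G.~Ottaviani.
\newblock Refined methods for the identifiability of tensors.
\newblock arXiv:1303.6915.

\bibitem[CM]{CM} A.~Casarotti and M.~Mella.
\newblock From non defectivity to identifiability.
\newblock arXiv:1911.00780.

\bibitem[CO]{CO} L.~Chiantini and G.~Ottaviani.
\newblock On generic identifiability of $3$-tensors of small rank.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 33 (2012) 1018--1037.

\bibitem[COV]{COV} L.~Chiantini, G.~Ottaviani and N.~Vannieuwenhoven.
\newblock An algorithm for generic and low-rank specific identifiability of complex tensors.
\newblock arXiv:1403.4157.

\bibitem[DKSS]{DKSS} Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan.
\newblock Extensions to the method of multiplicities, with applications to Kakeya sets and mergers.
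\newblock {\em SIAM J. Comput.}, 42 (2013) 2305--2328.

\bibitem[GM]{GM} R.~Ge and T.~Ma.
\newblock Decomposing overcomplete 3rd order tensors using sum-of-squares algorithms.
\newblock arXiv:1504.05287.

\bibitem[HS]{HS} J.~Heintz and C.-P.~Schnorr.
\newblock Testing polynomials which are easy to compute.
\newblock {\em Proc. 12th ACM Symposium on Theory of Computing} (1980) 262--272.

\bibitem[KMZ]{KMZ} S.~Kopparty, G.~Moshkovitz and J.~Zuiddam.
\newblock Geometric rank of tensors and subrank of matrix multiplication.
\newblock {\em Discrete Analysis} (2023).

\bibitem[KMW]{KMW} P.~Kothari, A.~Moitra and A.~Wein.
\newblock Overcomplete tensor decomposition via Koszul--Young flattenings.
\newblock arXiv:2411.14344.

\bibitem[K]{K} J.~B.~Kruskal.
\newblock Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics.
\newblock {\em Linear Algebra Appl.}, 18 (1977) 95--138.

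\bibitem[LP]{LP} B.~Lovitz and F.~Petrov.
\newblock A generalization of Kruskal's theorem on tensor decomposition.
\newblock {\em Forum Math. Sigma}, 11 (2023) e27.

\bibitem[MSS]{MSS} T.~Ma, J.~Shi and D.~Steurer.
\newblock Polynomial-time tensor decompositions with sum-of-squares.
\newblock arXiv:1610.01980.

\bibitem[MM]{MM} A.~Massarenti and M.~Mella.
\newblock Bronowski's conjecture and the identifiability of projective varieties.
\newblock {\em Duke Math. J.}, 173 (2024).

\bibitem[N]{N} G.~Nenashev.
\newblock A note on Fr\"oberg's conjecture for forms of equal degrees.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 355 (2017) 272--276.

\bibitem[S]{S} V.~Strassen.
\newblock Rank and optimal computation of generic tensors.
\newblock {\em Linear Algebra Appl.}, 52 (1983) 645--685.

\bibitem[TC]{TC} A.~Taveira Blomenhofer and A.~Casarotti.
\newblock Nondefectivity of invariant secant varieties.
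\newblock arXiv:2312.12335.

\end{thebibliography}
\end{document}
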